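# A short proof of dihedral rigidity for parabolic prisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Chao Li's dihedral rigidity theorem for parabolic prisms in hyperbolic space, for $2\le n\le7$ and without a spin assumption. One pointwise identity moves the conditions on faces and angles into the interior, where only the classical interior regularity of minimizing hypersurfaces is needed. The equality case then follows from the Hahn–Banach theorem and integration by parts.

## 1. Introduction

### The theorem

A *polytope* is a compact convex Euclidean polyhedron with nonempty interior. A *Riemannian polyhedron* is a compact connected domain $M$ in a smooth Riemannian $n$-manifold that is locally $C^2$-diffeomorphic to a convex polyhedral cone. Its *faces* $F_i$ and its *edges* are the closures of the connected strata of codimension one and two. We write $\nu_i$, $A_i$, $H_i$ for the outward unit normal, second fundamental form and mean curvature of $F_i$. Round balls have $H>0$. We call $M$ *simple* if the normals $\nu_i$ at each point are linearly independent.

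We say that $M$ *lies over* a polytope $\Pi\subset\mathbb R^n$ if it is oriented and comes with a continuous map $\phi:M\to\Pi$ of nonzero degree that sends each stratum into a stratum of the same dimension. Dihedral angles are compared through $\phi$. Let $N_i$ be the outward unit normal of the facet containing $\phi(F_i)$, and let $c_i$ be its last coordinate. For $\Pi=P\times[0,1]$ we have $c_i=1,-1,0$ on the *top*, *bottom* and *lateral* faces, respectively.

A *parabolic prism* is a product $Q\times[t_0,t_1]$, with $Q$ a polytope, carrying the hyperbolic metric $e^{2t}g_{\rm Eucl}+dt^2$. Its dihedral angles equal those of the Euclidean prism.

Call a polytope $P$ *rigid* if the Euclidean dihedral rigidity theorem holds for it. That is, every Riemannian polyhedron over $P$ with $R\ge0$, $H_i\ge0$ and dihedral angles at most those of $P$ is isometric to a polytope.

**Theorem 1** (Li [L1, Theorem 2.4]). *Let $2\le n\le7$ and let $P\subset\mathbb R^{n-1}$ be rigid. Let $(M,g)$ be a Riemannian polyhedron over $\Pi=P\times[0,1]$ such that*
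$$R\ge-n(n-1),\qquad H_i\ge(n-1)c_i,\qquad\text{all dihedral angles are at most those of }\Pi.\tag{1}$$
*Then $M$ is isometric to a parabolic prism.*

### Earlier proofs

The problem comes from Gromov [G1]. Li minimizes area minus $(n-1)$ times volume, with free boundary on the lateral faces. His proof uses:

- Gromov's bending construction, to make the angles equal;
- a strong maximum principle for free boundary varifolds at corners [L3];
- the Edelen–Li regularity theory in polyhedral domains [EL], and $C^{2,\alpha}$ estimates at corners [L3];
- curvature estimates and the perturbation method of [CCE], to produce a dense family of minimizers.

I know of no other proof in this generality. Wang and Xie [WX] treat spin polyhedra using the index theory on polyhedral manifolds of [WXY]. Chai and Wan [CWan] use spinors for metrics on odd-dimensional polytopes with matching or non-obtuse angles. For dimension three see also [CWang, Ts].

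The Euclidean problem has spinor proofs by smooth approximation, due to Brendle [Br] for matching angles and to Bi [Bi] in general. A non-spin comparison theorem for smooth boundaries is proved in [WWXZ] using singular capillary hypersurfaces.

### What is new

We prove the following two statements, which make no assumption on the polytope.

**Theorem 2.** *Let $2\le n\le7$ and let $\Pi\subset\mathbb R^n$ be any polytope. No Riemannian polyhedron over $\Pi$ has $R>-n(n-1)$, $H_i>(n-1)c_i$ and*
$$\langle\nu_i,\nu_j\rangle\le\langle N_i,N_j\rangle\quad\text{along every edge, where $F_i,F_j$ are its two faces.}\tag{2}$$

The angle condition in (1) implies (2).

**Theorem 3.** *Let $2\le n\le7$, let $P\subset\mathbb R^{n-1}$ be any polytope, and let $M$ lie over $P\times[0,1]$ and satisfy (1). Then*
$$(M,g)=(\Sigma\times[t_0,t_1],\ e^{2t}g_\Sigma+dt^2),$$
*where $\Sigma$ is a Ricci-flat Riemannian polyhedron over $P$ with totally geodesic faces and the same dihedral angles as $P$.*

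Theorem 1 follows at once: if $P$ is rigid, then $\Sigma$ is a polytope by definition.

None of the four ingredients listed above is used, and neither are spinors or capillary surfaces. They are replaced by two devices.

1. Identity (7) turns the boundary hypotheses into one interior inequality. After that, the behaviour of minimizers at $\partial M$ is irrelevant.
2. A separation argument derives Theorem 3 from Theorem 2 without any further minimizers and without solving a boundary value problem on $M$.

The only result needed from geometric measure theory, apart from compactness for sets of finite perimeter, is the following classical one (see [Mo, ZZ]).

**Interior regularity.** *Let $f,h$ be smooth functions on a Riemannian manifold without boundary, of dimension at most $7$. If $\Omega$ minimizes*
$$\mathcal A(\Omega)=\int_{\partial^*\Omega}e^{-f}+\int_\Omega he^{-f}$$
*under compactly supported changes, then, after changing $\Omega$ by a null set, $\partial\Omega$ is a smooth hypersurface.*

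Sections 2–4 contain the whole proof. Section 5 is a supplement. It shows that for all the polytopes $P$ listed in [L1], the Euclidean theorem need not be quoted either.

**Borrowed ideas.** Section 2 is Schoen–Yau descent [SY] with Gromov's $\mu$-bubbles [G2], written with Perelman's weighted scalar curvature; compare [WWXZ]. The sums (6) are modelled on Brendle's smoothing [Br], although we do not smooth the boundary. Tilting the normals logarithmically near codimension three is Bi's idea [Bi]. Static potentials as obstructions to deformation go back to [FM, Cor]. Huang, Jang and Martin [HJM] used them for hyperbolic mass rigidity, together with the divergence identity of X. Wang that appears in Section 4.

**Conventions.** At each boundary point the normals $\nu_i$ are distinct and lie in an open half-space. Patching local defining functions extends $F_i$ to a slightly larger $C^2$ hypersurface that meets $M$ only in $F_i$. Let $u_i$ be the signed distance to this hypersurface, defined near $F_i$ and negative on $M\setminus F_i$. It is $C^2$, with $\nabla u_i=\nu_i$ and $\Delta u_i=H_i$ on $F_i$. We write $\nu_i=\nabla u_i$ off $F_i$ as well. If a face touches itself, its local sheets count as different faces.

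## 2. Slicing in the interior

Write $R^f=R+2\Delta f-|\nabla f|^2$.

**Lemma 4.** *Let $\Omega\subset X$ minimize $\mathcal A$ under compactly supported changes, with smooth boundary $\Sigma$ and outward normal $\nu$. Then $H=\partial_\nu f-h$, and on each relatively compact open subset of $\Sigma$ there is a smooth function $f'$ with*
$$R_\Sigma^{f'}\ge R_X^f+h^2-2\partial_\nu h+|A|^2.$$
*If $\dim\Sigma=0$, the left side is $0$.*

*Proof.* The first variation gives the formula for $H$. The second variation says that
$$Jv=-\Delta_\Sigma v+\langle\nabla f,\nabla v\rangle-\big(|A|^2+\operatorname{Ric}(\nu,\nu)+\nabla^2f(\nu,\nu)-\partial_\nu h\big)v$$
is a nonnegative operator in $L^2(\Sigma,e^{-f})$. First Dirichlet eigenfunctions on the components of a slightly larger smooth domain give $v>0$ with $Jv\ge0$. For $f'=f-\log v$ this yields
$$R_\Sigma^{f'}\ge R_\Sigma+2\Delta_\Sigma f-|\nabla^\Sigma f|^2+2\big(|A|^2+\operatorname{Ric}(\nu,\nu)+\nabla^2f(\nu,\nu)-\partial_\nu h\big).$$
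Substitute $R_\Sigma=R_X-2\operatorname{Ric}(\nu,\nu)+H^2-|A|^2$ and $\Delta_\Sigma f+\nabla^2f(\nu,\nu)=\Delta_Xf-H\partial_\nu f$. The right side becomes $R_X^f+(H-\partial_\nu f)^2-2\partial_\nu h+|A|^2$. ∎

For a function $f$, a map $W:M\to\mathbb R^n$ and an orthonormal frame $e_1,\dots,e_n$ at a point of $M$, put
$$S(f,W)=R^f+n(n-1)+|W|^2-2\sum_ke_k(W_k)+2e_n(f)-2nW_n.$$

**Proposition 5.** *Let $M$ be an oriented Riemannian polyhedron of dimension $2\le n\le7$. Let $y:M\to\mathbb R^n$ be smooth, with $y(\partial M)$ disjoint from $[-3,3]^n$ and with nonzero degree over this cube. For every $\varepsilon>0$ there is $\Lambda$ with the following property. If $f\in C^2(M)$, $W\in C^1(M,\mathbb R^n)$ and*
$$\pm W_k>\Lambda\quad\text{wherever }\pm y_k\ge1\qquad(k=1,\dots,n),\tag{3}$$
*then $S(f,W)\le\varepsilon$ for some frame at some point.*

*Proof.* Fix a smooth odd function $b$ on $(-2,2)$ with $b=0$ on $[0,1]$, $b\ge0$ on $[0,2)$, and $b(s)=(2-s)^{-2}$ near $2$. Let $L=\max_k\sup|\nabla y_k|$. Choose $\Lambda\ge n$ so that
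$$b^2+2(\Lambda-n)|b|-2L|b'|\ge-\varepsilon/n.\tag{4}$$
This is possible because $b^2\ge2L|b'|$ near $\pm2$, and $b'=0$ wherever $b=0$.

Condition (3) and the failure of the conclusion are both open conditions, so we may assume that $f$ and $W$ are smooth. Put $\widetilde W_k=W_k+b(y_k)$. By (3) and (4), $S(f,\widetilde W)\ge S(f,W)-\varepsilon$ where all $|y_k|<2$. It therefore suffices to find a frame with $S(f,\widetilde W)\le0$. Set
$$h_k=\widetilde W_k\quad(k<n),\qquad h_n=\widetilde W_n-(n-1),\qquad l_k=2+k/n.$$

We construct oriented manifolds without boundary $X_n\supset\dots\supset X_0$, with $\dim X_k=k$ and smooth weights $f_k$, such that
$$(y_1,\dots,y_k):X_k\to(-l_k,l_k)^k\quad\text{is proper and has nonzero degree.}$$
Start with $X_n=y^{-1}((-3,3)^n)$ and $f_n=f$. Suppose $X_k$ and $f_k$ are given, with $k\ge1$.

*Minimization.* Choose $l\in(l_{k-1},l_k)$. Let $U=X_k\cap\{|y_j|<l\text{ for }j\le k\}$, and choose an open set $D$ with $U\Subset D\Subset X_k$. For small $\rho>0$, define $\hat h$ like $h_k$, but with the argument of $b$ truncated to $[-2+\rho,2-\rho]$. The functions $f_k$ and $\hat h$ are bounded on $D$. Hence the corresponding functional $\mathcal A$, with perimeter measured inside $D$, has a minimizer $\Omega$ among all subsets of $D$ of finite perimeter.

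Let $x\in\overline U$ have $y_k(x)\ge2-2\rho$, and let $B\subset X_k$ be the ball of radius $r=\rho/L$ about $x$. For small $\rho$ we have $B\Subset D$ and $\hat h\ge(3\rho)^{-2}$ on $B$. The field $Y=\nabla\operatorname{dist}(x,\cdot)^2/(2r)$ has $|Y|\le1$ in $B$ and is the outward unit normal on $\partial B$. The divergence theorem gives
$$0\le\mathcal A(\Omega\setminus B)-\mathcal A(\Omega)\le\int_{\Omega\cap B}\big(\operatorname{div}(e^{-f_k}Y)-\hat he^{-f_k}\big)\le\int_{\Omega\cap B}\Big(\frac C\rho-\frac1{9\rho^2}\Big)e^{-f_k},$$
with $C$ independent of $x$ and $\rho$. So $\Omega\cap B$ is null when $\rho$ is small. Passing to complements, $\Omega$ contains almost all of $B$ when $y_k(x)\le-2+2\rho$.

Thus $\partial\Omega\cap U$ lies in $\{|y_k|<2-2\rho\}$, where $\hat h=h_k$. It is smooth by interior regularity. Define
$$X_{k-1}=\partial\Omega\cap U\cap\{|y_j|<l_{k-1}\text{ for }j<k\}.$$
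This set is relatively compact in $\partial\Omega\cap U$, so Lemma 4 supplies a weight $f_{k-1}$ on it.

*Degree.* The map $y'=(y_1,\dots,y_{k-1})$ is proper from $X_{k-1}$ to $(-l_{k-1},l_{k-1})^{k-1}$. Let $\omega$ be a compactly supported top form on this cube with integral $1$. Let $\beta$ be a smooth function increasing from $0$ to $1$, with $\beta'$ supported in $(-l,-2)$. Stokes' theorem on $\Omega\cap U$ gives
$$\int_{X_{k-1}}y'^*\omega=\int_{\Omega\cap U}d(\beta(y_k))\wedge y'^*\omega=\int_{X_k}d(\beta(y_k))\wedge y'^*\omega.$$
So the degree is preserved up to sign, and the construction is complete.

*Conclusion.* In particular $X_0$ contains a point. At this point let $e_k$ be the outward normal of $X_{k-1}$ in $X_k$. Adding the $n$ inequalities from Lemma 4 gives
$$0\ge R^f+\sum_k\big(h_k^2-2e_k(h_k)\big)+|A|^2,$$
where $A$ is the second fundamental form of $X_{n-1}$. Since $|A-g|_{X_{n-1}}|^2\ge0$,
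$$|A|^2\ge2H-(n-1)=2e_n(f)-2h_n-(n-1).$$
Substituting this and the definition of $h_k$ gives exactly $0\ge S(f,\widetilde W)$. ∎

## 3. Proof of Theorem 2

Suppose that such an $M$ exists. Put the origin in the interior of $\Pi$, so that $\langle N_i,\phi\rangle>0$ on $F_i$. Smoothing and rescaling $\phi$ gives a smooth map $p:M\to\mathbb R^n$ with $\langle N_i,p\rangle\ge1$ on $F_i$.

We first adjust the vectors $N_i$ so that the angle inequality is strict wherever two faces meet. For simple $M$, only the first paragraph of the proof is needed.

**Lemma 6.** *There are $\psi\in C^2(M)$ and $C^1$ maps $\xi_i=(\xi_i^1,\dots,\xi_i^n)$ from neighbourhoods of $F_i$ to $S^{n-1}$ such that*

- (a) $R^\psi+n(n-1)-2|\nabla\psi|>0$ *on* $M$;
- (b) $H_i-\partial_{\nu_i}\psi-(n-1)\xi_i^n-n|d\xi_i|>0$ *on* $F_i$;
- (c) $|\xi_i-\xi_j|<|\nu_i-\nu_j|$ *on* $F_i\cap F_j$, *for* $i\ne j$;
- (d) $\langle\xi_i,p\rangle\ge1$ *on* $F_i$.

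*Proof.* The choice $\psi=0$, $\xi_i=N_i$ satisfies (a), (b) and (d). To *tilt* by a function $\tau\ge0$ is to replace every $\xi_i$ by $(\xi_i+\tau p)/|\xi_i+\tau p|$. This preserves (d). Since $|\xi_i+\tau p|\ge1+\tau$ on $F_i$, it divides $|\xi_i-\xi_j|$ by at least $1+\tau$, and it changes $\xi_i$ and $d\xi_i$ by at most $C(\tau+|d\tau|)$. Tilt by a small positive constant. Then (b) persists, and by (2), condition (c) holds along each edge for its two faces. If $M$ is simple, we are done.

In general, (c) can fail only on a compact set $\mathcal B$ contained in the strata of codimension at least $3$. Let $q\ge3$ be the largest codimension of a stratum meeting $\mathcal B$, and let $E$ be the union of the strata of codimension $q$. Then $K=\mathcal B\cap E$ is compact. We will remove $K$ from $\mathcal B$ while keeping (a), (b) and (d). Tilting never enlarges $\mathcal B$, so finitely many repetitions finish the proof.

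Near $K$ let $r=\operatorname{dist}(\cdot,E)$. Then $r^2$ is $C^2$ and $\Delta r^2=2q$ on $E$. Also $\partial_{\nu_i}r=O(r)$ on $F_i$, because each nearby face locally contains $E$. Choose a $C^2$ function $\ell$ near $K$ that vanishes on $E$ and satisfies $\partial_{\nu_i}\ell<0$ on $F_i$ and $|\nabla\ell|\le1/10$. In a cone chart a linear function will do, and these can be patched by a partition of unity.

For $\sigma>0$ put $s=\sqrt{r^2+\sigma^2}$ and $\rho=s+\ell$. Then $\rho\ge0.9s$ and $|\nabla\rho|\le1.1$, and $s\Delta\rho\ge q-1-o(1)$ as $s\to0$. Since $0.9\cdot2-1.1^2>1/2$, on a fixed small neighbourhood of $K$ and for all small $\sigma$ we have
$$\rho<1,\qquad\Delta\log\rho\ge\frac1{2\rho^2},\qquad\partial_{\nu_i}\rho\le-c\ \text{ on }F_i.$$
Here and below, $c,C>0$ are independent of $\sigma$.

Take a cutoff $0\le\theta\le1$ supported in this neighbourhood, with $\theta=1$ on $K$. Put $w=-\theta^4\log\rho\ge0$ and $m=\theta^4/\rho$. From $|\log\rho|\le2\rho^{-1/2}$ and Young's inequality,
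$$w+|\nabla w|\le C(m+1),\qquad\partial_{\nu_i}w\ge cm-C,\qquad-\Delta w\ge\frac{\theta^4}{2\rho^2}-C\frac{\theta^2}\rho\ge\frac{m^2}4-C.$$
Replace $\psi$ by $\psi-\alpha w$, and tilt by $\tau=\alpha^2w$. The changes in the left sides of (a) and (b) are bounded below, respectively, by
$$\alpha\big(m^2/2-C(m+1)\big)-C\alpha^2(m+1)^2\qquad\text{and}\qquad\alpha(cm-C)-C\alpha^2(m+1).$$
For small $\alpha>0$ both are at least $-C\alpha$. So we can fix $\alpha$, independently of $\sigma$, such that (a) and (b) persist. On $K$ we have $\tau=\alpha^2|\log\sigma|$, so (c) holds there once $\sigma$ is small. ∎

We come to the main step. Choose $\varepsilon>0$ smaller than the minima of the left sides of (a) and (b). Choose $\delta>0$ so small that the left side of (b), with $\Delta u_i$ in place of $H_i$, exceeds $\varepsilon$ on the collar $\{u_i\ge-\delta\}$ of $F_i$, and so that (c) holds wherever two collars meet.

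For $\lambda>0$ define $\chi$ by $\chi(-\delta)=0$ and $\chi'(s)=\lambda e^{s/\varepsilon}(s+\delta)_+^2$. Set
$$f=\psi+\sum_i\chi(u_i),\qquad W=\sum_i\chi'(u_i)\,\xi_i,\tag{6}$$
extending each summand by zero outside its collar. Write $a_i=\chi'(u_i)$ and $a_i'=\chi''(u_i)$, so that $a_i'\ge a_i/\varepsilon\ge0$.

Take any orthonormal frame at any point, and use it to identify the tangent space with $\mathbb R^n$. Since $|\nu_i|=|\xi_i|=1$, direct substitution gives
$$\begin{aligned}
S(f,W)={}&\Big[R^\psi+n(n-1)+2e_n(\psi)\Big]+\Big[\big|\textstyle\sum a_i\xi_i\big|^2-\big|\sum a_i\nu_i\big|^2\Big]\\
&+2\sum_ia_i\Big[\Delta u_i-\partial_{\nu_i}\psi-(n-1)\xi_i^n-\textstyle\sum_ke_k(\xi_i^k)\Big]\\
&+\sum_i\Big[a_i'|\nu_i-\xi_i|^2+2a_i(\nu_i^n-\xi_i^n)\Big].
\end{aligned}\tag{7}$$
The first bracket exceeds $\varepsilon$ by (a). The second is nonnegative by (c). The third exceeds $\varepsilon$ by (b). With $z=|\nu_i-\xi_i|$, the fourth is at least $a_i(z^2/\varepsilon-2z)\ge-\varepsilon a_i$. Hence
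$$S(f,W)>\varepsilon\quad\text{for every frame and every }\lambda>0.$$

Now write $W=\lambda W^0$. By (d), $\langle W^0,p\rangle>0$ on $\partial M$. Thus $W^0$, $p$ and $\phi$ are homotopic as maps $\partial M\to\mathbb R^n\setminus\{0\}$. Fix a large constant $C_0$ and a smooth map $y$ with $|y-C_0W^0|<1/2$. Then $y(\partial M)$ misses $[-3,3]^n$, and $y$ has degree $\deg\phi\ne0$ over this cube.

Wherever $\pm y_k\ge1$ we have $\pm W_k\ge\lambda/(2C_0)$. Since $y$ and $\varepsilon$ do not depend on $\lambda$, condition (3) holds for large $\lambda$. This contradicts Proposition 5. ∎

## 4. Proof of Theorem 3

We use the standard variations of $R$ and $H$ in the direction of a symmetric tensor $\gamma$:
$$\begin{aligned}
\dot R&=\operatorname{div}\operatorname{div}\gamma-\Delta\operatorname{tr}\gamma-\langle\operatorname{Ric},\gamma\rangle,\\
2\dot H&=(d\operatorname{tr}\gamma-\operatorname{div}\gamma)(\nu)-\operatorname{div}_F\big(\gamma(\nu,\cdot)^\top\big)-\langle A,\gamma\rangle.
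\end{aligned}\tag{8}$$

**Step 1: separation.** Let $\mathcal D(g)\ge0$ be the continuous function on the disjoint union of $M$ and all the $F_i$ that equals $R+n(n-1)$ on $M$ and $2(H_i-(n-1)c_i)$ on $F_i$. Let $Z$ be the closed set consisting of the strata of codimension at least $3$ and the edge points at which (2) is an equality.

Consider smooth tensors $\gamma=wg+\gamma_0$, where $\gamma_0$ vanishes near $Z$. Conformal changes preserve angles, so $g+t\gamma$ satisfies (2) for small $t$. If $s\mathcal D(g)+\dot{\mathcal D}(\gamma)$ were everywhere positive for some $s\in\mathbb R$, then
$$\mathcal D(g+t\gamma)=(1-ts)\mathcal D(g)+t\big(s\mathcal D(g)+\dot{\mathcal D}(\gamma)\big)+O(t^2)$$
would be positive for small $t>0$. This contradicts Theorem 2.

So the linear space of functions $s\mathcal D(g)+\dot{\mathcal D}(\gamma)$ misses the open cone of positive functions. By the Hahn–Banach and Riesz theorems, it is annihilated by finite nonnegative measures $\mu$ on $M$ and $\mu_i$ on $F_i$, not all zero. These measures are supported where $\mathcal D(g)=0$, and
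$$\int_M\dot R\,d\mu+2\sum_i\int_{F_i}\dot H_i\,d\mu_i=0\tag{9}$$
for all such $\gamma$. For $\gamma=wg$ this reads
$$\int_M(nw-\Delta w)\,d\mu+\sum_i\int_{F_i}(\partial_{\nu_i}w-c_iw)\,d\mu_i=0.\tag{10}$$
By approximation, (10) holds for all $C^2$ functions $w$.

**Step 2: the measures have one smooth density.** By (10) and interior elliptic regularity, $\mu$ has a smooth density $V\ge0$ in the interior, with $\Delta V=nV$. Taking $\gamma$ supported in the interior in (9) gives $\nabla^2V-(\Delta V)g-V\operatorname{Ric}=0$. Equivalently,
$$\nabla^2V=V(g+T),\qquad T:=\operatorname{Ric}+(n-1)g.\tag{11}$$
Along curves, this is a linear ODE for $(V,\nabla V)$ with bounded coefficients. Integrating it along segments in cone charts bounds $V$ and $\nabla V$. Differentiating (11) then bounds all higher derivatives. So $V$ is smooth up to $\partial M$.

Fix $i$, a smooth function $\zeta$ supported near $F_i$, and $\beta\in C_c^\infty(\mathbb R)$ with $\beta'(0)=\beta''(0)=1$. First test (10) with $w=\epsilon^2\zeta\beta(u_i/\epsilon)$. As $\epsilon\to0$, we have $w\to0$ in $C^1$ and $\Delta w\to\zeta\mathbf 1_{F_i}$ pointwise and boundedly. Hence $\mu(F_i)=0$.

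Put $\sigma_j=\mu_j-V\,dA|_{F_j}$, where $dA$ is area measure. Green's formula now turns (10) into
$$\sum_j\int_{F_j}\partial_{\nu_j}w\,d\sigma_j=\sum_j\int_{F_j}w\,\big(c_j\,d\mu_j-\partial_{\nu_j}V\,dA\big).\tag{12}$$
Write $\sigma_j=s_j\sigma$, where $\sigma=\sum|\sigma_j|$ and $s_j=0$ off $F_j$. Test (12) with $w=\epsilon\zeta\beta(u_i/\epsilon)$. This time $w\to0$ uniformly, and $\nabla w\to\zeta\mathbf 1_{F_i}\nu_i$ pointwise and boundedly. Since $\zeta$ is arbitrary, $\langle\nu_i,\sum_js_j\nu_j\rangle=0$ holds $\sigma$-almost everywhere on $F_i$. Multiplying by $s_i$ and summing gives $\sum_js_j\nu_j=0$.

At points lying on only one face, this says $s_j=0$. The remaining points form a set of zero area, so there all $s_j\ge0$. They again vanish, because the $\nu_j$ lie in an open half-space. Thus all $\sigma_j=0$, and with (12) we obtain
$$\mu_i=V\,dA,\qquad\partial_{\nu_i}V=c_iV\quad\text{on }F_i.\tag{13}$$

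Suppose $V(x)=0$ at some $x\in M$. By (13), $-\nabla V(x)$ lies in the tangent cone of $M$ at $x$. Since $x$ is a minimum point, $\nabla V(x)=0$. The ODE then gives $V\equiv0$, so all the measures vanish, a contradiction. Hence $V>0$ on $M$. The measures therefore have full support, and $R=-n(n-1)$.

**Step 3: faces and angles.** Let $\eta_i$ be the outward conormal of $\partial F_i$ in $F_i$. Insert (8) into (9) and integrate by parts, using (11) and (13). For $\gamma$ vanishing near $Z$ we get
$$\sum_i\int_{F_i}V\langle c_ig-A_i,\gamma\rangle_{TF_i}=\sum_i\int_{\partial F_i}V\gamma(\nu_i,\eta_i).$$
Tensors supported away from the edges give $A_i=c_ig$. So the right side always vanishes.

Suppose an edge between $F_i$ and $F_j$ had a point outside $Z$. Take $\gamma$ to be a narrow bump function times a smooth tensor equal to $\nu_i^\flat\otimes\nu_j^\flat+\nu_j^\flat\otimes\nu_i^\flat$ at that point. Since $\langle\nu_j,\eta_i\rangle$ and $\langle\nu_i,\eta_j\rangle$ are positive, the right side would be positive.

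Hence equality holds in (2) along every edge. In particular, faces sharing an edge map to different facets. A top or bottom face $F_i$ therefore shares edges only with lateral faces, and meets them orthogonally. By (13),
$$\partial_{\eta_i}V=0\quad\text{on }\partial F_i\text{ whenever }c_i\ne0.\tag{14}$$

**Step 4: $T=0$.** Since $R=-n(n-1)$, the tensor $T$ is trace-free and divergence-free. By (11),
$$\operatorname{div}\big(T(\nabla V,\cdot)\big)=V|T|^2.$$
Differentiate (13) along a vector $X$ tangent to $F_i$ and use $A_i=c_ig$. This gives $\nabla^2V(X,\nu_i)=0$, so $T(X,\nu_i)=0$. Moreover,
$$VT(\nu_i,\nu_i)=\Delta V-\Delta_{F_i}V-H_i\partial_{\nu_i}V-V=(n-1)(1-c_i^2)V-\Delta_{F_i}V.\tag{15}$$
Since $c_i\in\{0,\pm1\}$, we get $T(\nabla V,\nu_i)=c_iVT(\nu_i,\nu_i)=-c_i\Delta_{F_i}V$. By (14),
$$\int_MV|T|^2=-\sum_ic_i\int_{F_i}\Delta_{F_i}V=0.$$
Thus $T=0$ and $\nabla^2V=Vg$.

**Step 5: splitting.** By (14) and (15), on each top or bottom face $V$ is harmonic with zero Neumann data, hence constant. So $|\nabla V|=V$ on these faces. The function $|\nabla V|^2-V^2$ has zero gradient, and therefore vanishes on $M$. The function $t=\log V$ then satisfies
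$$|\nabla t|=1,\qquad\nabla^2t=g-dt^2,\qquad\partial_{\nu_i}t=c_i.$$

The field $\nabla t$ is tangent to the lateral faces, enters through the bottom faces and exits through the top faces. Since $t$ is bounded, every flow line runs from a bottom face to a top face. Its endpoints vary continuously, by transversality. As $t$ is constant on each of these finitely many faces and $M$ is connected, all flow lines start at one level $t_0$ and end at one level $t_1$.

The flow thus identifies $M$ with $\Sigma\times[t_0,t_1]$, where $\Sigma=\{t=t_0\}$ is the only bottom face. The Hessian equation gives $g=e^{2t}g_\Sigma+dt^2$. For such a metric $T=\operatorname{Ric}_{g_\Sigma}$, so $\Sigma$ is Ricci-flat. The restriction $\phi:\Sigma\to P\times\{0\}$ respects strata and has degree $\pm\deg\phi$. By Step 3, the faces of $\Sigma$ are totally geodesic and its dihedral angles equal those of $P$.

This proves Theorem 3, and with it Theorem 1. ∎

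## 5. Supplement: the hypothesis on $P$

The polytopes listed in [L1] are the $3$-simplices and the products of a non-obtuse polygon with a cube. Their rigidity is quoted there from [L2, L3]. In the first case $n=4$. In the second case $M$ is simple, because a convex cone with non-obtuse dihedral angles has linearly independent facet normals [Cox]. So the next statement covers the whole list without using [L2, L3].

**Proposition 7.** *If $n\le4$ or $M$ is simple, Theorem 1 holds without assuming that $P$ is rigid.*

*Proof.* Let $\Sigma^m$, $m\le6$, be a scalar-flat Riemannian polyhedron over a polytope, with totally geodesic faces and the same dihedral angles as that polytope. Assume that $m\le3$ or that $\Sigma$ is simple. By Theorem 3, it suffices to show that every such $\Sigma$ is a polytope.

The warped product $(\Sigma\times[0,1],e^{2t}g_\Sigma+dt^2)$ satisfies (1), so $\Sigma$ is Ricci-flat by Step 4. If $m\le3$, it is flat.

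For $m\ge4$ we prove flatness by induction. Some face $F$ maps to its facet with nonzero degree. It is simple, it has totally geodesic faces, and it is scalar-flat by the Gauss equation. Each of its dihedral angles is determined by three dihedral angles of $\Sigma$, and so equals the corresponding angle of the facet. Thus $F$ is flat by induction.

In Fermi coordinates near an interior point of $F$, write $g_\Sigma=ds^2+g_s$ for $s\ge0$. At $s=0$ we have $\partial_sg_s=0$, and the tangential Ricci equation gives $\partial_s^2g_s=0$. Setting $g_s=g_0$ for $s<0$ extends $g_\Sigma$ to a $C^{2,1}$ Ricci-flat metric that is flat on an open set. A $C^2$ Einstein metric in dimension at least $3$ is real analytic in harmonic coordinates [DK]. Hence $\Sigma$ is flat.

By local convexity, shortest paths in the universal cover of $\Sigma$ develop to straight segments. So the cover is isometric to a closed convex subset of $\mathbb R^m$. It has a vertex, as one sees by passing repeatedly to a face of nonzero degree, and so it contains no line. A noncompact cover of a compact length space contains a line, so the cover is compact and is a polytope. The deck group fixes its barycentre and is therefore trivial. ∎
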